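\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sge}{\geq_{\mathrm{s}}}
\newcommand{\sle}{\leq_{\mathrm{s}}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Chern forms of nonnegative vector bundles]{Chern forms of nonnegative Hermitian vector bundles: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55, 57R20, 32L05, 15B57.}
\keywords{Bott--Chern nonnegativity, Chern form, Schur form, Chern number, Vandermonde determinant.}

\begin{abstract}
P.~Li proved that the Schur forms of a Bott--Chern nonnegative Hermitian vector bundle are strongly nonnegative, and deduced that every Chern number of such a bundle lies between $c_n$ and $c_1^n$. We give short, self-contained proofs of both results. The inequalities come from three nested subspaces of a tensor power, with no use of Schur polynomials. The Schur forms are treated by an induction on the rank, based on one identity for the Vandermonde determinant. Neither representation theory nor Schubert calculus is needed.
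\end{abstract}

\maketitle

\section{Introduction}

In what follows vector bundles are holomorphic and their base is a compact complex manifold. Compactness matters only for Chern numbers, since all inequalities between forms are proved locally.

Bott and Chern (\cite{BC}) considered Hermitian metrics whose curvature matrix factors as $A\wedge\overline{A^t}$. They observed that every globally generated bundle carries such a metric, and that its Chern forms are sums of Hermitian squares. Griffiths (\cite{Gr}) then asked which polynomials in the Chern classes, or in the Chern forms, of a positive bundle are positive. For classes of ample bundles the answer is the cone spanned by the Schur polynomials, by Fulton and Lazarsfeld (\cite{FL}); the nef K\"ahler case is in \cite{DPS}. For forms, Griffiths positivity is not enough, as recent examples of Du show (\cite{Du}).

The condition of Bott and Chern is enough. Li (\cite[Prop.~3.1, Thm.~3.2]{Li}) showed that it makes all Schur forms strongly nonnegative, and derived from this the bounds $0\leq c_d\leq c_\lambda\leq c_1^d$ for products of Chern forms. His argument rests on the equality of the Schur cone with the Griffiths cone, which is obtained from representation theory in \cite[Appendix~A]{FL}. Finski (\cite{Fi}) identified the condition with dual Nakano semipositivity. He gave a second proof, which lifts the Kempf--Laksov formula to differential forms and so reduces the problem to a top Chern form. The algebraic method through the Griffiths cone is developed further in \cite{Fi} and by Wan (\cite{Wa}). For globally generated bundles see also \cite[Thm.~D]{Gr} and \cite[Thm.~1]{Br}.

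This article has two purposes. The \emph{first} is to prove Li's bounds directly. The forms $c_d$, $c_\lambda$ and $c_1^d$ are the traces of one nonnegative, form-valued Hermitian matrix on the three spaces
\[
\Lambda^d\C^r\ \subset\ \Lambda^{\lambda_1}\C^r\otimes\cdots\otimes\Lambda^{\lambda_m}\C^r\ \subset\ (\C^r)^{\otimes d},
\]
and the bounds follow from these inclusions. The \emph{second} is to prove the nonnegativity of all Schur forms by linear algebra and calculus. A Schur polynomial of an $r\times r$ matrix either has the determinant as a factor, or is a positive multiple of the average of the same Schur polynomial over the compressions of the matrix to hyperplanes. In both cases induction applies.

The ingredients have a history. The expansion into squares is the computation of \cite[Lemma~5.3]{BC}, which also ends the proof in \cite{Li}. The averaging identity (Lemma~\ref{lem:average}) is known. It combines the distribution of the eigenvalues of a corner of a Hermitian matrix, which goes back to Gelfand and Naimark (\cite{GN}, \cite[Prop.~4.2]{Ba}), with the Schur case of an integral formula of Okounkov and Olshanski (\cite{OO}). We prove it in full; the row operation we use appears in the proof of \cite[Prop.~3.1]{Ol}. Passing to hyperplanes is a linear counterpart of the push-forward arguments in \cite{Fi} and \cite{Fa}, and averages of curvature over subspaces also occur in the quaternion-K\"ahler setting of \cite{DGLS}. Our contribution is the observation that this identity and the nested subspaces above replace the machinery of the earlier proofs.

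\subsection*{Organization of this article}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} states the two results, Proposition~\ref{prop:schur} and Theorem~\ref{thm:chern}, and proves the theorem. The proposition is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

For an $r\times r$ matrix $X$ over a commutative $\C$-algebra, write
\[
\det(zI+X)=\sum_{k=0}^r c_k(X)\,z^{r-k},
\]
and put $c_k(X)=0$ for $k<0$ and $k>r$. Thus $c_k(X)$ is the sum of the principal $k\times k$ minors of $X$. For a partition $\lambda=(\lambda_1\geq\cdots\geq\lambda_m\geq0)$ of weight $|\lambda|=\sum\lambda_j$, set
\[
c_\lambda(X)=\prod_{j=1}^m c_{\lambda_j}(X),\qquad
S_\lambda(X)=\det\big(c_{\lambda_j-j+k}(X)\big)_{1\leq j,k\leq m}.
\]
Deleting zero parts changes neither expression. Let $\Gamma(d,r)$ be the set of partitions of weight $d$ with $\lambda_1\leq r$. A star denotes the conjugate transpose.

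Let $(E,h)$ be a Hermitian vector bundle of rank $r$ over a manifold $M$ of dimension $n$. Let $\Omega$ be the curvature matrix of its Chern connection in a local frame, and $\Theta=\frac{\sqrt{-1}}{2\pi}\Omega$. Since forms of even degree commute, we may define $c_k(E,h)=c_k(\Theta)$, $c_\lambda(E,h)=c_\lambda(\Theta)$ and $S_\lambda(E,h)=S_\lambda(\Theta)$. These forms do not depend on the frame. The Chern numbers of $E$ are $c_\lambda[E]=\int_Mc_\lambda(E,h)$ for $\lambda\in\Gamma(n,r)$.

\begin{definition}
A square matrix of forms is a \emph{Gram matrix} if it equals $\frac{\sqrt{-1}}{2\pi}A\wedge A^*$ for some rectangular matrix $A$ of $(1,0)$-forms. Following \cite{BC}, the bundle $(E,h)$ is \emph{Bott--Chern nonnegative} if near each point $\Theta$ is a Gram matrix in some unitary frame.
\end{definition}

As in \cite{Li}, a $(d,d)$-form $\varphi$ is \emph{strongly nonnegative}, written $\varphi\sge0$, if it is a finite sum
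\begin{equation}\label{eq:strong}
\varphi=(\sqrt{-1})^{d^2}\sum_\nu\psi_\nu\wedge\overline{\psi_\nu}
\end{equation}
with $(d,0)$-forms $\psi_\nu$. (In \cite{Fa} such forms are called Hermitian positive.) We write $\varphi\sle\varphi'$ if $\varphi'-\varphi\sge0$. Sums, products and positive multiples of strongly nonnegative forms are strongly nonnegative. The property is local: local expressions \eqref{eq:strong} are patched by real cut-off functions $\rho_\alpha$ with $\sum\rho_\alpha^2=1$.

\section{Main results}\label{sec:main}

The following two statements are \cite[Prop.~3.1]{Li} and \cite[Thm.~3.2]{Li}.

\begin{proposition}\label{prop:schur}
If $(E,h)$ is Bott--Chern nonnegative, then $S_\lambda(E,h)\sge0$ for all $1\leq d\leq n$ and all $\lambda\in\Gamma(d,r)$.
\end{proposition}

\begin{theorem}\label{thm:chern}
If $(E,h)$ is Bott--Chern nonnegative, then for all $1\leq d\leq n$ and all $\lambda\in\Gamma(d,r)$,
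\[
0\sle c_d(E,h)\sle c_\lambda(E,h)\sle c_1(E,h)^d.
\]
In particular $0\leq c_n[E]\leq c_\lambda[E]\leq c_1^n[E]$ for all $\lambda\in\Gamma(n,r)$.
\end{theorem}

We prove the theorem first, independently of the proposition.

\begin{proof}[Proof of Theorem \ref{thm:chern}]
Let $\Theta=\frac{\sqrt{-1}}{2\pi}A\wedge A^*$ be any $r\times r$ Gram matrix. For multi-indices of length $d$, put $\Theta_{IJ}=\Theta_{i_1j_1}\cdots\Theta_{i_dj_d}$ and $A_{IK}=A_{i_1k_1}\wedge\cdots\wedge A_{i_dk_d}$. Moving all $(0,1)$-forms to the right gives
\begin{equation}\label{eq:gram}
\Theta_{IJ}=\frac{(\sqrt{-1})^{d^2}}{(2\pi)^d}\sum_KA_{IK}\wedge\overline{A_{JK}}.
\end{equation}
Hence every $w=(w_I)\in(\C^r)^{\otimes d}$ satisfies
\[
q(w):=\sum_{I,J}\overline{w_I}\,\Theta_{IJ}\,w_J
=\frac{(\sqrt{-1})^{d^2}}{(2\pi)^d}\sum_K\psi_K\wedge\overline{\psi_K}\ \sge\ 0,
\qquad \psi_K=\sum_I\overline{w_I}A_{IK}.
\]
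For a subspace $W\subset(\C^r)^{\otimes d}$, let $\tau(W)$ be the trace of $q$ on $W$, that is, the sum of $q$ over any orthonormal basis of $W$. Extending a basis shows that $W\subset W'$ implies $\tau(W)\sle\tau(W')$. Also $q(w\otimes w')=q(w)q(w')$, so $\tau(W\otimes W')=\tau(W)\tau(W')$.

The space $\Lambda^k\C^r$ of alternating tensors has the orthonormal basis
\[
\frac1{\sqrt{k!}}\sum_\sigma\sgn(\sigma)\,e_{i_{\sigma(1)}}\otimes\cdots\otimes e_{i_{\sigma(k)}},\qquad i_1<\cdots<i_k,
\]
and the values of $q$ on it are the principal $k\times k$ minors of $\Theta$. So $\tau(\Lambda^k\C^r)=c_k(\Theta)$. Applying $\tau$ to
\[
0\subset\Lambda^d\C^r\subset\Lambda^{\lambda_1}\C^r\otimes\cdots\otimes\Lambda^{\lambda_m}\C^r\subset(\C^r)^{\otimes d}
\]
we obtain
\begin{equation}\label{eq:chain}
0\sle c_d(\Theta)\sle c_\lambda(\Theta)\sle c_1(\Theta)^d.
\end{equation}
This is the first assertion. A strongly nonnegative $(n,n)$-form has nonnegative integral, which gives the second.
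\end{proof}

\begin{remark}
The applications in \cite[\S\S5--7]{Li}, to globally generated bundles, homogeneous manifolds and manifolds immersed in tori, need from these two statements only Theorem~\ref{thm:chern}, which includes $c_1(E,h)\sge0$.
\end{remark}

\section{Proof of Proposition \ref{prop:schur}}\label{sec:proof}

For an $r\times r$ matrix $X$ and $U\in U(r)$, let $X_U$ be the upper left $(r-1)\times(r-1)$ corner of $UXU^*$. Let $dU$ be the Haar probability measure.

\begin{lemma}\label{lem:average}
Let $r\geq2$ and let $\lambda=(\lambda_1,\ldots,\lambda_m)$ be a partition with $\lambda_1<r$. Then every complex $r\times r$ matrix $X$ satisfies
\begin{equation}\label{eq:average}
S_\lambda(X)=\prod_{j=1}^m\frac{r+j-1}{r+j-1-\lambda_j}\ \int_{U(r)}S_\lambda(X_U)\,dU.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are polynomials in the entries of $X$, invariant under unitary conjugation. Such a polynomial is determined by its values on Hermitian matrices with distinct eigenvalues. So we may take $X=-\operatorname{diag}(x_1,\ldots,x_r)$ with $x_1<\cdots<x_r$. Put
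\[
P(z)=\det(zI+X)=\prod_{i=1}^r(z-x_i),\qquad Q_U(z)=\det(zI+X_U),
\]
\[
V(z_1,\ldots,z_N)=\det(z_j^{k-1})=\prod_{j<k}(z_k-z_j),\qquad D=\prod_{i=1}^{r-1}(x_i,x_{i+1}).
\]

\emph{Step 1: the ordered roots $y=(y_1,\ldots,y_{r-1})$ of $Q_U$ are distributed on $D$ with density proportional to $V(y)$.}
Cramer's rule for the last diagonal entry of $U(zI+X)^{-1}U^*$ gives
\[
Q_U(z)=\sum_{i=1}^r w_i\,\frac{P(z)}{z-x_i},\qquad w_i=|U_{ri}|^2.
\]
The point $w$ is uniformly distributed on the simplex $\{w_i>0,\ \sum w_i=1\}$. Indeed, the last row of $U$ is distributed as $g/|g|$ for a standard complex Gaussian vector $g$, and the joint density $e^{-\sum s_i}$ of the $s_i=|g_i|^2$ depends only on their sum.

The displayed formula is an affine bijection from the hyperplane $\sum w_i=1$ onto the real monic polynomials $Q$ of degree $r-1$, with inverse $w_i=Q(x_i)/P'(x_i)$. The signs of the $P'(x_i)$ alternate, so all $w_i$ are positive exactly when $Q$ has a root in each interval $(x_i,x_{i+1})$. Thus the coefficients of $Q_U$ are uniformly distributed on the image of $D$ under the injective map $y\mapsto\prod(z-y_i)$. The Jacobian of this map from roots to coefficients is $\pm V(y)$, and the claim follows.

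\emph{Step 2: a row operation.}
Let $t=(t_1,\ldots,t_m)$, $\partial=\partial_{t_1}\cdots\partial_{t_m}$ and $\gamma(z)=(1,z,\ldots,z^{r+m-1})$. Then $\partial V(x,t)$ is the determinant with rows $\gamma(x_1),\ldots,\gamma(x_r),\gamma'(t_1),\ldots,\gamma'(t_m)$. For $i=r-1,\ldots,1$, replace the row $\gamma(x_{i+1})$ by
\[
\gamma(x_{i+1})-\gamma(x_i)=\int_{x_i}^{x_{i+1}}\gamma'(y_i)\,dy_i.
\]
As $\gamma'(z)=(0,1,2z,\ldots,(r+m-1)z^{r+m-2})$, expansion along the first column yields
\begin{equation}\label{eq:vandermonde}
\partial V(x,t)=(r+m-1)!\int_DV(y,t)\,dy.
\end{equation}
The case $m=0$ shows that the density in Step~1 is $(r-1)!\,V(y)/V(x)$. Now $V(x,t)=V(x)V(t)\prod_jP(t_j)$, and $V(y,t)$ factors in the same way. Dividing \eqref{eq:vandermonde} by $V(x)$ we get
\begin{equation}\label{eq:generating}
\partial\Big[V(t)\prod_jP(t_j)\Big]=\frac{(r+m-1)!}{(r-1)!}\int_{U(r)}V(t)\prod_jQ_U(t_j)\,dU.
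\end{equation}

\emph{Step 3: comparing coefficients.}
Let $n_j=r+j-1-\lambda_j\geq1$. The coefficient of $z^{n_j}$ in $z^{k-1}P(z)$ is $c_{\lambda_j-j+k}(X)$. So the coefficient of $\prod t_j^{n_j}$ in
\[
V(t)\prod_jP(t_j)=\det\big(t_j^{k-1}P(t_j)\big)_{1\leq j,k\leq m}
\]
is $S_\lambda(X)$. Likewise, since $Q_U$ has degree $r-1$, the coefficient of $\prod t_j^{n_j-1}$ in $V(t)\prod_jQ_U(t_j)$ is $S_\lambda(X_U)$. Taking the coefficient of $\prod t_j^{n_j-1}$ in \eqref{eq:generating} gives \eqref{eq:average}.
\end{proof}

The integrand in \eqref{eq:average} ranges over a compact subset of a finite-dimensional space of polynomials in $X$. The convex hull of this subset is compact, so it contains the integral. Hence there are finitely many $a_\nu>0$ and complex $(r-1)\times r$ matrices $B_\nu$, independent of $X$, with
\begin{equation}\label{eq:finite}
S_\lambda(X)=\sum_\nu a_\nu\,S_\lambda(B_\nu XB_\nu^*)\qquad(\lambda_1<r).
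\end{equation}
Being a polynomial identity, \eqref{eq:finite} also holds when the entries of $X$ are forms of even degree.

\begin{proof}[Proof of Proposition \ref{prop:schur}]
We show by induction on $r+|\lambda|$ that $S_\lambda(\Theta)\sge0$ for every $r\times r$ Gram matrix $\Theta=\frac{\sqrt{-1}}{2\pi}A\wedge A^*$ and every partition with $\lambda_1\leq r$. If $|\lambda|=0$, then $S_\lambda=1$.

If $\lambda_1=r$, the first row of the determinant defining $S_\lambda$ is $(c_r,0,\ldots,0)$. So
\[
S_\lambda(\Theta)=c_r(\Theta)\,S_{(\lambda_2,\ldots,\lambda_m)}(\Theta).
\]
The first factor is strongly nonnegative by \eqref{eq:chain}, and the second by induction.

If $0<\lambda_1<r$, apply \eqref{eq:finite} to $\Theta$. Each $B_\nu\Theta B_\nu^*=\frac{\sqrt{-1}}{2\pi}(B_\nu A)\wedge(B_\nu A)^*$ is a Gram matrix of size $r-1$, so every term is strongly nonnegative by induction.
\end{proof}

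\begin{remark}
The argument gives two further statements, which were not needed above.
\begin{enumerate}
\item
A metric is Nakano semipositive exactly when, at each point and in a unitary frame, the transpose of $\Theta$ is a Gram matrix. Transposition does not change the $c_k$. So both results hold pointwise for these metrics too. For Proposition~\ref{prop:schur} this is due to Finski (\cite{Fi}).

\item
In Proposition~\ref{prop:schur} the forms $\psi_\nu$ of \eqref{eq:strong} can locally be chosen \emph{decomposable}. Thus the Schur forms lie in the strongly positive cone of \cite{HK}, which is in general smaller than the cone \eqref{eq:strong}. By the induction, it suffices to check this for $c_r(\Theta)$. Let $v$ be a standard complex Gaussian vector, $L=(1,\ldots,r)$, and
\[
\psi(v)=(Av)_1\wedge\cdots\wedge(Av)_r=\sum_Kv_KA_{LK},\qquad v_K=v_{k_1}\cdots v_{k_r}.
\]
The mean of $v_K\overline{v_{K'}}$ is the number of permutations taking $K$ to $K'$. Since $1$-forms anticommute, \eqref{eq:gram} gives
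\begin{align*}
\frac{(\sqrt{-1})^{r^2}}{(2\pi)^r}\,\mathbb{E}\big[\psi(v)\wedge\overline{\psi(v)}\big]
&=\frac{(\sqrt{-1})^{r^2}}{(2\pi)^r}\sum_\sigma\sgn(\sigma)\sum_KA_{LK}\wedge\overline{A_{\sigma L,K}}\\
&=\sum_\sigma\sgn(\sigma)\,\Theta_{L,\sigma L}=c_r(\Theta).
\end{align*}
By homogeneity this mean is a positive multiple of the mean over the unit sphere. As in \eqref{eq:finite}, the latter is a finite convex combination.
\end{enumerate}
\end{remark}

\end{document}
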